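\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eff}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bal}{\mathsf{bal}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
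\DeclareMathOperator{\tr}{tr}

\title[A short proof for the balanced Potts spin glass]{A short proof of the Parisi formula for the balanced Potts spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The order parameter of the Potts spin glass is in general a path of matrices. Bates and Sohn proved that it reduces to a probability measure on an interval when all colors are required to occur equally often, as Elderfield and Sherrington had predicted.

We give a short, self-contained proof of their theorem. A weak hierarchical field that treats all colors alike makes the overlap matrix concentrate around its mean at most levels of the hierarchy. This mean is automatically symmetric, and one interpolation then gives both the upper and the lower bound. The concentration comes from a conditional log-concavity discovered by Aronow and Lopatto, which we apply only to linear functions. No previous Parisi formula is needed, nor are ultrametricity, synchronization, or stochastic calculus. The proof does not require the covariance function to be convex, and it gives the rate of convergence $N^{-1/5}$.
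\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Fix a number of colors $\kappa\geq2$, and let $\Sigma=\{e_1,\dots,e_\kappa\}$ be the standard basis of $\R^\kappa$. We regard $\sigma\in\Sigma^N$ as a $\kappa\times N$ matrix with columns $\sigma_1,\dots,\sigma_N$. For vectors and matrices we write $\ip{A}{B}=\tr(A^\sT B)$ and $|A|^2=\ip{A}{A}$. The \emph{overlap} of two configurations is
\[
R=R(\sigma,\sigma')\coloneqq\frac{\sigma\sigma'^\sT}{N}.
\]
It belongs to the set $\RR$ of $\kappa\times\kappa$ matrices whose entries are nonnegative and sum to $1$.

The Potts spin glass of Elderfield and Sherrington \cite{ES} has energy $\beta N^{-1/2}\sum_{i,j}g_{i,j}\ip{\sigma_i}{\sigma_j}$, with independent standard Gaussian couplings $g_{i,j}$. Following Bates and Sohn \cite{BS}, we consider more generally a centered Gaussian process $H_N$ on $\Sigma^N$ with
\[
\E[H_N(\sigma)H_N(\sigma')]=N\xi(R(\sigma,\sigma')),
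\]
and we make two standing hypotheses.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} $\xi=\sum_i\alpha_i^2\xi_i$ is a countable sum in which each $\xi_i$ is a polynomial of the form
\begin{equation}\label{monomial}
R\mapsto\prod_{l=1}^{n}\ip{R^{\circ p}w_l}{w_l},\qquad p,n\geq1,\quad w_1,\dots,w_n\in[-1,1]^\kappa,
\end{equation}
and $\sum_i\alpha_i^2(1+\eps_0)^{\deg\xi_i}<\infty$ for some $\eps_0>0$. Here $R^{\circ p}$ is the entrywise power.
\item\label{H2} $\xi(PRP^\sT)=\xi(R)$ for every $\kappa\times\kappa$ permutation matrix $P$.
\end{enumerate}
These are assumptions (A1) and (A3) of \cite{BS}. The convexity assumption (A2) made there will not be needed. The original model has $\xi(R)=\beta^2\ip{R^{\circ2}\bone}{\bone}$, where $\bone=(1,\dots,1)^\sT$.

\subsection{Limiting free energy}
Let $d(\sigma)=N^{-1}\sum_i\sigma_i$ be the vector of color frequencies, and let $\DD_N$ be the set of its possible values. Define
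\[
\Sigma^N(d,\eps)\coloneqq\{\sigma\in\Sigma^N:\|d(\sigma)-d\|_\infty\leq\eps\},\qquad
\eff_N(d,\eps)\coloneqq\frac1N\,\E\log\sum_{\sigma\in\Sigma^N(d,\eps)}e^{H_N(\sigma)},
\]
omitting $\eps$ when it is zero. The \emph{balanced} case is $d_\bal\coloneqq\kappa^{-1}\bone$.

Call a matrix $A$ \emph{invariant} if $PAP^\sT=A$ for all permutation matrices $P$, or equivalently if $A$ is a linear combination of $I$ and $\bone\bone^\sT$. The invariant positive-semidefinite elements of $\RR$ form the segment $\Gamma^\star$ from $\kappa^{-2}\bone\bone^\sT$ to $\kappa^{-1}I$. We parametrize it by the trace:
\[
\Gamma^\star=\{\gamma(s):\kappa^{-1}\leq s\leq1\},\qquad
\gamma(s)\coloneqq\frac{(\kappa s-1)I+(1-s)\bone\bone^\sT}{\kappa(\kappa-1)}.
\]
The map $\gamma$ is increasing for the positive-semidefinite order $\preceq$. Let $\Pi^\star$ be the set of left-continuous nondecreasing paths $\pi\colon(0,1]\to\Gamma^\star$. Thus $\pi=\gamma\circ s$, where $s$ is the quantile function of a probability measure on $[\kappa^{-1},1]$. The Parisi functional $\PP_\xi$ is recalled in Section~\ref{sec:functional}.

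\begin{theorem}\label{thm:main}
Assume \ref{H1} and \ref{H2}. There is a constant $C=C(\xi,\kappa)$ such that whenever $d\in\DD_N$ and $\|d-d_\bal\|_\infty\leq\eps$, both $\eff_N(d)$ and $\eff_N(d_\bal,\eps)$ are within $C(N^{-1/5}+\eps)$ of $\inf_{\Pi^\star}\PP_\xi$. In particular, if $d^N\in\DD_N$ tends to $d_\bal$, then
\begin{equation}\label{main}
\lim_{N\to\infty}\eff_N(d^N)
=\lim_{\eps\searrow0}\limsup_{N\to\infty}\eff_N(d_\bal,\eps)
=\lim_{\eps\searrow0}\liminf_{N\to\infty}\eff_N(d_\bal,\eps)
=\inf_{\pi\in\Pi^\star}\PP_\xi(\pi).
\end{equation}
\end{theorem}

For convex $\xi$, statement \eqref{main} is the main theorem of Bates and Sohn \cite[Thm.~1.8]{BS}. It contains their result for the original model \cite[Thm.~1.3]{BS}.

\subsection{Parisi functional}\label{sec:functional}
Let $0=m_0<m_1<\dots<m_k=1$. Given a function $X_k$ of independent Gaussian vectors $g_0,\dots,g_{k-1}$, write $\E_r$ for integration over $g_r$ and set
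\begin{equation}\label{recursion}
X_r=\frac1{m_r}\log\E_r e^{m_rX_{r+1}}\quad(1\leq r\leq k-1),\qquad X_0=\E_0X_1.
\end{equation}
Suppose $\pi\in\Pi^\star$ equals $\pi_j$ on $(m_{j-1},m_j]$, with $\pi_k=\kappa^{-1}I$. Choose the $g_r$ centered and $\R^\kappa$-valued, so that $g_0+\dots+g_{j-1}$ has covariance $\nabla\xi(\pi_j)$ for each $j$. For $\lambda\in\R^\kappa$, let $X_0(\pi,\lambda)$ be the result of \eqref{recursion} started from $X_k=\log\sum_{a=1}^\kappa\exp\ip{g_0+\dots+g_{k-1}+\lambda}{e_a}$. With $\vartheta_\xi(R)=\ip{R}{\nabla\xi(R)}-\xi(R)$, the functional is
\begin{equation}\label{parisi}
\PP_\xi(\pi)\coloneqq\inf_{\lambda\in\R^\kappa}\big[X_0(\pi,\lambda)-\ip{\lambda}{d_\bal}\big]
+\frac12\int_0^1\vartheta_\xi(\pi(u))\,\dd u-\frac12\vartheta_\xi(\kappa^{-1}I).
\end{equation}
It is extended to all of $\Pi^\star$ by continuity in $L^1$. The proof of Lemma~\ref{lem:scalar} shows that this extension exists. It also shows that the infimum is always attained at $\lambda=0$, so one may extend either before or after minimizing over $\lambda$.

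\subsection{Related literature}
Panchenko \cite{Pan} computed the Potts free energy as a variational problem over matrix paths, by means of ultrametricity and synchronization. The perturbation that enforces these properties breaks the color symmetry. Bates and Sohn \cite{BS} get around this by constructing a symmetric generic model, extending Panchenko's formula to it, proving that the formula is differentiable, and running the cavity method a second time. For models with a self-overlap correction, Chen \cite{Chen} replaced the generic model by a cascade external field; see also Issa \cite{Issa} and Chen and Issa \cite{CI}. These later arguments start from the Parisi formula and differentiability theorems of Chen and Mourrat \cite{CM}, which again rest on ultrametricity and synchronization.

A different mechanism was found in 2026. A conditional log-concavity due to Aronow and Lopatto \cite{AL} was used by Ho \cite{Ho}, Boursier and Mourrat \cite{BoM}, and Chen, Ho and Issa \cite{CHI} to control overlaps without any symmetry-breaking perturbation. Engler and Ko \cite{EK} relate this to synchronization. Two papers in this line are especially close to ours. In \cite[Sec.~3]{CHI}, log-concavity is combined with permutations of the sites to concentrate the overlap of vector spins with a fixed empirical measure. That proof works with a Parisi PDE in $\kappa N$ dimensions and its diffusion, and the free energy is then identified through viscosity solutions of a Hamilton--Jacobi equation. For multi-species models, \cite{Int} formulates the mechanism on a finite hierarchy and steers Guerra's interpolation by an ordinary differential equation.

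The log-concavity argument, the use of site permutations, and the steered interpolation should be credited to these works, which also make it natural that convexity can be dropped. What we add is a direct route from these ideas to Theorem~\ref{thm:main}. We need only the variance of one linear statistic of the field at each level. The passage from there to the overlap takes one integration by parts, one Gaussian shift, and the orthogonality of martingale increments. The inequality behind the shift (Lemma~\ref{lem:tilt}) also removes the balance constraint from the decoupled system, so no duality argument is required.

Several older ideas appear as well. The interpolation formula is Guerra's \cite{Gue}, and adaptive interpolation was introduced by Barbier and Macris \cite{BaM}. The normalized hierarchical field with many equally spaced levels follows Mourrat \cite{Mou}. Integrating a concentrated field by parts is the idea of Ghirlanda and Guerra \cite{GG}, and viewing a weak field as an observation of the spins is familiar from pinning lemmas \cite{Mon}. All the forms we need are proved below. Apart from textbook facts, the only result quoted without proof is the Brascamp--Lieb inequality (Theorem~\ref{thm:BL}).

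\subsection{Organization of the paper}
Section~\ref{sec:overview} states four propositions and deduces Theorem~\ref{thm:main} from them. Section~\ref{sec:prelim} proves the two that concern the recursion \eqref{recursion} and the decoupled system. Section~\ref{sec:concentration} proves the concentration of the overlap. Routine consequences of \ref{H1} are checked in Appendix~\ref{sec:xi}.

\section{Proof overview}\label{sec:overview}
Constants in $O(\cdot)$ depend only on $\xi$ and $\kappa$.

\subsection{Hierarchical free energies}
A \emph{covariance path} on a finite set $S$ is a step function $K$ on $(0,1]$, equal to $K_j$ on $(m_{j-1},m_j]$, where $0=K_0\preceq K_1\preceq\dots\preceq K_k$ are symmetric matrices indexed by $S$. Choose vectors $v_r(x)$ such that $\ip{v_r(x)}{v_r(x')}=(K_{r+1}-K_r)(x,x')$. With independent standard Gaussian vectors $g_0,\dots,g_{k-1}$, put
\begin{equation}\label{hamiltonian}
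\HH(x)=\sum_{r=0}^{k-1}\Big(\ip{g_r}{v_r(x)}-\frac12|v_r(x)|^2\Big),\qquad X_k=\log\sum_{x\in S}e^{\HH(x)},
\end{equation}
and define $\Psi(K;S)\coloneqq X_0$ by \eqref{recursion}. This number does not depend on the choice of the $v_r$. It does not depend on the partition either, since an additional partition point carries $v_r=0$. Restricting $K$ to a nonempty subset of $S$ can only decrease it.

The recursion also defines a probability law $\bQ$ for $(g_0,\dots,g_{k-1},x)$, with expectation $\bE$. For $r=0,\dots,k-1$ in turn, draw $g_r$ with density $e^{m_r(X_{r+1}-X_r)}$ relative to its Gaussian law. Then draw $x\in S$ with probability $e^{\HH(x)-X_k}$. Let $\FF_j$ be the $\sigma$-algebra generated by $g_0,\dots,g_{j-1}$. We write $\bE^{(j)}$ for expectation after adjoining a \emph{replica at level $j$}: a point $x'$ which, given $\FF_j$, has the same law as $x$ and is independent of everything else.

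\begin{proposition}\label{prop:interpolation}
Let $K^t$ be a linear combination of finitely many fixed covariance paths on $S$, whose coefficients are $C^1$ functions of $t\in[0,1]$ and are positive on $(0,1)$. Then $t\mapsto\Psi(K^t;S)$ is continuous on $[0,1]$, and on $(0,1)$ we have
\[
\frac{\dd}{\dd t}\Psi(K^t;S)=-\frac12\sum_{j=1}^k(m_j-m_{j-1})\,\bE^{(j)}\big[\partial_tK^t_j(x,x')\big].
\]
\end{proposition}

Applying this to $K^t=(1-t)K+tK'$ gives
\begin{equation}\label{lipschitz}
|\Psi(K;S)-\Psi(K';S)|\leq\frac12\int_0^1\max_{x,x'}\big|(K(u)-K'(u))(x,x')\big|\,\dd u.
\end{equation}
For a nondecreasing step function $q\geq0$, define the one-spin free energy $\psi(q)\coloneqq\Psi(qI;\Sigma)$. By \eqref{lipschitz}, $\psi$ is Lipschitz in $L^1$, so it extends to all bounded nondecreasing $q\geq0$.

\subsection{Scalar form of the Parisi functional}
We use \ref{H1} only through the following facts.

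\begin{proposition}\label{prop:xi}
The matrix $(\xi(R(\sigma,\sigma')))_{\sigma,\sigma'\in\Sigma^N}$ is positive-semidefinite, and $\xi$ is smooth near $\RR$. If $A,A'\in\RR$ and $0\preceq A\preceq A'$, then $0\preceq\nabla\xi(A)\preceq\nabla\xi(A')$.
\end{proposition}

Let $\zeta(s)\coloneqq\xi(\gamma(s))$ for $s\in[\kappa^{-1},1]$.

\begin{lemma}\label{lem:scalar}
The derivative $\zeta'$ is nonnegative and nondecreasing. For $\pi=\gamma\circ s\in\Pi^\star$,
\begin{equation}\label{scalar}
\PP_\xi(\pi)=\psi(\zeta'\circ s)+\frac12\int_0^1\big[s(u)\zeta'(s(u))-\zeta(s(u))\big]\,\dd u+\frac12\zeta(1).
\end{equation}
The right-hand side is a Lipschitz function of $s$ in $L^1$.
\end{lemma}

\begin{proof}
By \ref{H2}, the matrix $\nabla\xi(\gamma(s))$ is invariant. Since $\ip{I}{\gamma'(s)}=1$ and $\ip{\bone\bone^\sT}{\gamma'(s)}=0$, there is a number $c(s)$ such that
\begin{equation}\label{gradient}
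\nabla\xi(\gamma(s))=\zeta'(s)I+c(s)\bone\bone^\sT,\qquad
\vartheta_\xi(\gamma(s))=s\zeta'(s)-\zeta(s)+c(s).
\end{equation}
The first claim follows from Proposition~\ref{prop:xi} by testing against a vector orthogonal to $\bone$. The last claim holds because $\psi$ is Lipschitz and $\zeta$ is smooth. It is therefore enough to prove \eqref{scalar} for the step paths in \eqref{parisi}.

The map $\lambda\mapsto X_0(\pi,\lambda)$ is convex by H\"older's inequality, and it is unchanged by permuting the coordinates of $\lambda$. Averaging over permutations gives
\[
X_0(\pi,\lambda)\geq X_0\big(\pi,\ip{\lambda}{d_\bal}\bone\big)=X_0(\pi,0)+\ip{\lambda}{d_\bal}.
\]
So the infimum in \eqref{parisi} equals $X_0(\pi,0)$. Accounting for the normalization in \eqref{hamiltonian}, we have
\[
X_0(\pi,0)-\frac{\zeta'(1)+c(1)}2=\Psi(\nabla\xi\circ\pi;\Sigma)=\psi(\zeta'\circ s)-\frac12\int_0^1c(s(u))\,\dd u.
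\]
The second equality is Proposition~\ref{prop:interpolation}, since all entries of $\nabla\xi(\gamma(s))-\zeta'(s)I$ equal $c(s)$. Substituting this and \eqref{gradient} into \eqref{parisi} cancels the terms involving $c$ and leaves \eqref{scalar}.
\end{proof}

\subsection{The balanced model in a symmetric field}
Let $N$ be a multiple of $\kappa$, and write $B_N=\Sigma^N(d_\bal)$. Take $k\geq2$ and $m_j=j/k$. We identify a vector $q\in\R^k$ with the function equal to $q_j$ on $(m_{j-1},m_j]$, and we set $q_0=0$. Let
\[
\QQ_k\coloneqq\{q\in\R^k:\ q_{r+1}-q_r\geq k^{-2}\text{ for }0\leq r\leq k-1\}.
\]
For $t\in[0,1]$ and $q\in\QQ_k$, consider the covariance path on $B_N$ given by
\begin{equation}\label{path}
K^{t,q}_j(\sigma,\sigma')=N(1-t)\xi(R)+Nq_j\tr R.
\end{equation}
Define $\phi(t,q)\coloneqq N^{-1}\Psi(K^{t,q};B_N)$, and let $s_j=s_j(t,q)\coloneqq\bE^{(j)}\tr R$ under the associated law. The central estimate says that the whole matrix $R$ is described by these numbers.

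\begin{proposition}\label{prop:concentration}
For $t\in[0,1]$ and $q\in\QQ_k$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{conc_a} The $s_j$ are continuous in $(t,q)$, they satisfy $\kappa^{-1}\leq s_1\leq\dots\leq s_k\leq1$, and $\bE^{(j)}R=\gamma(s_j)$.
\item\label{conc_b} $\displaystyle\frac1k\sum_{j=1}^k\bE^{(j)}|R-\gamma(s_j)|^2\leq\frac9k+\frac{18\kappa k^4}{N}$.
\end{enumerate}
\end{proposition}

At $t=1$ the spins interact only through the constraint $\sigma\in B_N$, and this costs little.

\begin{proposition}\label{prop:endpoint}
For $q\in\QQ_k$, we have $\displaystyle|\phi(1,q)-\psi(q)|\leq\frac{q_1}{k}+\frac{\kappa k\log(N+1)}{N}$.
\end{proposition}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Steps 1--3, $N$ is a multiple of $\kappa$ and $k=\lceil N^{1/5}\rceil$. Then $k^4/N$ and $k\log(N+1)/N$ are both $O(1/k)$.

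\step{Step 1. Derive a sum rule.}
Let $\kappa^{-1}\leq\bar s_1\leq\dots\leq\bar s_k\leq1$, and let $q\colon[0,1]\to\QQ_k$ be any $C^1$ curve with
\begin{equation}\label{endpoints}
q_j(0)=j/k^2,\qquad q_j(1)=j/k^2+\zeta'(\bar s_j).
\end{equation}
Since $j/k^2\leq1/k$ and $R(\sigma,\sigma)=\gamma(1)$ on $B_N$, the bound \eqref{lipschitz} and Proposition~\ref{prop:endpoint} give
\[
\phi(0,q(0))=\eff_N(d_\bal)-\tfrac12\zeta(1)+O(1/k),\qquad
\phi(1,q(1))=\psi(\zeta'\circ\bar s)+O(1/k).
\]
Write $s_j=s_j(t,q(t))$. Taylor expansion of $\xi$ about the mean $\bE^{(j)}R=\gamma(s_j)$ shows that $\bE^{(j)}\xi(R)=\zeta(s_j)+O(\bE^{(j)}|R-\gamma(s_j)|^2)$. By Propositions~\ref{prop:interpolation} and~\ref{prop:concentration},
\[
\frac{\dd}{\dd t}\phi(t,q(t))=\frac1{2k}\sum_{j=1}^k\bE^{(j)}\big[\xi(R)-\dot q_j\tr R\big]
=\frac1{2k}\sum_{j=1}^k\big[\zeta(s_j)-\dot q_js_j\big]+O(1/k).
\]
Integrate over $t$ and compare with \eqref{scalar}, using $\int_0^1\dot q_j\,\dd t=\zeta'(\bar s_j)$. The result is
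\begin{equation}\label{sumrule}
\eff_N(d_\bal)=\PP_\xi(\gamma\circ\bar s)
+\frac1{2k}\sum_{j=1}^k\int_0^1\big[\zeta(\bar s_j)-\zeta(s_j)-\dot q_j\,(\bar s_j-s_j)\big]\,\dd t+O(1/k).
\end{equation}
Because $\zeta$ is convex, the integrand is nonpositive if $\dot q_j=\zeta'(\bar s_j)$, and nonnegative if $\dot q_j=\zeta'(s_j)$. These two choices give the two bounds.

\step{Step 2. Prove the upper bound.}
Given $\pi\in\Pi^\star$, let $\bar s_j=\tr\pi(j/k)$. By monotonicity, $\bar s$ is within $1/k$ of $\tr\pi$ in $L^1$, so $\PP_\xi(\gamma\circ\bar s)=\PP_\xi(\pi)+O(1/k)$. The line $q_j(t)=j/k^2+t\zeta'(\bar s_j)$ stays in $\QQ_k$ because $\zeta'$ is nonnegative and nondecreasing. Hence \eqref{sumrule} yields $\eff_N(d_\bal)\leq\PP_\xi(\pi)+O(1/k)$.

\step{Step 3. Prove the lower bound.}
Consider the differential equation
\begin{equation}\label{ode}
\dot q_j=\zeta'(s_j(t,q)),\qquad q_j(0)=j/k^2,\qquad 1\leq j\leq k.
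\end{equation}
In the coordinates $b_r=q_{r+1}-q_r$, the set $\QQ_k$ becomes $[k^{-2},\infty)^k$. By Proposition~\ref{prop:concentration}\ref{conc_a}, the vector field in these coordinates is continuous and bounded, with nonnegative components. Extend it to $\R^k$ by replacing each $b_r$ with $\max(b_r,k^{-2})$. Peano's theorem provides a $C^1$ solution on $[0,1]$, and this solution stays in $\QQ_k$ because no $b_r$ decreases.

The numbers $\int_0^1\zeta'(s_j)\,\dd t$ are nondecreasing in $j$ and lie in the range of $\zeta'$. Let $\bar s_j$ be the smallest point of $[\kappa^{-1},1]$ at which $\zeta'$ takes the $j$th of these values. Then $\bar s$ is nondecreasing and \eqref{endpoints} holds. Hence \eqref{sumrule} yields $\eff_N(d_\bal)\geq\PP_\xi(\gamma\circ\bar s)-O(1/k)$. Together with Step 2, this proves
\begin{equation}\label{exact}
\eff_N(d_\bal)=\inf_{\Pi^\star}\PP_\xi+O(N^{-1/5})\quad\text{when $\kappa$ divides $N$}.
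\end{equation}

\step{Step 4. Pass to nearly balanced configurations.}
For $S\subseteq\Sigma^n$, write $\Psi_n(S)=\Psi(n\xi(R);S)$, with the path constant in $u$. Suppose that every element of $S$ can be extended, by appending spins, to an element of $S'\subseteq\Sigma^{n'}$. Choosing one extension for each element embeds $S$ in $S'$ and changes every overlap by $O((n'-n)/n')$. Every covariance therefore changes by $O(n'-n)$, and \eqref{lipschitz} gives
\begin{equation}\label{padding}
\Psi_n(S)\leq\Psi_{n'}(S')+O(n'-n).
\end{equation}
Now let $N,d,\eps$ be as in the theorem, and let $S$ be either $\Sigma^N(d)$ or $\Sigma^N(d_\bal,\eps)$. All free energies lie in $[0,\log\kappa+\max_\RR|\xi|]$, so we may assume $\eps\leq1/(2\kappa)$. Put
\[
N_-=\kappa\lceil N(\kappa^{-1}-\eps)\rceil,\qquad N_+=\kappa\lfloor N(\kappa^{-1}+\eps)\rfloor.
\]
In an element of $S$, each color occurs between $N_-/\kappa$ and $N_+/\kappa$ times. So every element of $B_{N_-}$ extends to an element of $\Sigma^N(d)\subseteq S$, and every element of $S$ extends to an element of $B_{N_+}$. As $|N_\pm-N|\leq\kappa\eps N$, we conclude from \eqref{exact} and \eqref{padding} that
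\[
N^{-1}\Psi_N(S)+\tfrac12\zeta(1)=\inf_{\Pi^\star}\PP_\xi+O(N^{-1/5}+\eps).
\]
Finally, $\xi(R(\sigma,\sigma))=\zeta(1)+O(\eps)$ on $S$, so the left-hand side equals $N^{-1}\E\log\sum_{\sigma\in S}e^{H_N(\sigma)}$ up to $O(\eps)$.
\end{proof}

\section{Properties of the Gaussian recursion}\label{sec:prelim}
The functions $\HH(x)$ and $X_j$ are smooth and Lipschitz in the Gaussian variables, locally uniformly in the vectors $v_r$. This justifies the differentiations, integrations by parts, and uses of dominated convergence below.

\subsection{Integration by parts and interpolation}
Multiplying the conditional densities that define $\bQ$, we find that its density relative to Lebesgue measure times counting measure is a constant multiple of
\begin{equation}\label{density}
\exp\Big(-\frac12\sum_{r=0}^{k-1}|g_r|^2+\HH(x)-\sum_{j=1}^k(m_j-m_{j-1})X_j\Big).
\end{equation}
Let $\partial$ be a derivative in $g_0,\dots,g_{j-1}$, or in a parameter on which the $v_r$ depend. Differentiating \eqref{recursion} from level $k$ down to level $j$ gives
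\begin{equation}\label{derivative}
\partial X_j=\bE[\partial\HH(x)\mid\FF_j].
\end{equation}
In particular $\nabla_{g_r}X_j=\bE[v_r(x)\mid\FF_j]$ for $j>r$, while $X_j$ does not depend on $g_r$ for $j\leq r$. For fixed $x,g_0,\dots,g_{r-1}$, the gradient of \eqref{density} in $g_r$ integrates to zero over the remaining variables. That is,
\begin{equation}\label{ibp}
\bE\Big[\,g_r-v_r(x)+\sum_{j>r}(m_j-m_{j-1})\,\bE[v_r(x)\mid\FF_j]\ \Big|\ x,\FF_r\Big]=0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:interpolation}]
Use a common partition for the fixed paths. Form $v_r(x)$ by concatenating their vectors, each multiplied by the square root of its coefficient. Then $v_r(x)$ is continuous on $[0,1]$ and $C^1$ on $(0,1)$. Continuity of $\Psi(K^t;S)$ follows by dominated convergence. By \eqref{derivative} and \eqref{ibp},
\[
\frac{\dd}{\dd t}\Psi(K^t;S)=\sum_{r}\bE\ip{g_r-v_r(x)}{\dot v_r(x)}
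=-\sum_{j}(m_j-m_{j-1})\sum_{r<j}\bE^{(j)}\ip{v_r(x')}{\dot v_r(x)}.
\]
Since $x$ and $x'$ are exchangeable, the inner sum is $\frac12\bE^{(j)}[\partial_tK_j^t(x,x')]$.
\end{proof}

\subsection{Tilting and the balance constraint}
Let $V\colon S\to[-\infty,\infty)$ be deterministic and not identically $-\infty$. Write $X_r^V$ for the result of the recursion when $\HH$ is replaced by $\HH+V$.

\begin{lemma}\label{lem:tilt}
For $1\leq r\leq k$ and $0<m\leq m_r$, we have $\bE[e^{mV(x)}\mid\FF_r]\leq e^{m(X_r^V-X_r)}$.
\end{lemma}

\begin{proof}
By Jensen's inequality, the case $m=m_r$ implies the others. For $r=k$ this case is an equality. If the lemma holds at level $r+1$, then
\[
\bE[e^{m_rV(x)}\mid\FF_r]\leq\bE\big[e^{m_r(X^V_{r+1}-X_{r+1})}\mid\FF_r\big]
=\E_re^{m_r(X_{r+1}^V-X_r)}=e^{m_r(X_r^V-X_r)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:endpoint}]
At $t=1$ the path \eqref{path} is $q_j\sum_i\ip{\sigma_i}{\sigma_i'}$. This is a covariance path on all of $\Sigma^N$ for any nondecreasing $q\geq0$. By \eqref{lipschitz}, replacing $q_1$ with $0$ changes each of $\phi(1,q)$ and $\psi(q)$ by at most $q_1/(2k)$. So assume $q_1=0$. Then nothing depends on $g_0$, and $X_1=X_0$.

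On $\Sigma^N$, realize the path by independent fields at the $N$ sites. Each $X_r$ is then a sum of $N$ independent copies of its one-spin version. Consequently $X_1=N\psi(q)$, and the spins are independent under $\bQ$. Each spin is uniform on $\Sigma$ by symmetry. Among the at most $(N+1)^\kappa$ values of $d(\sigma)$, the most likely is $d_\bal$, so $\bQ(\sigma\in B_N)\geq(N+1)^{-\kappa}$. Apply Lemma~\ref{lem:tilt} with $r=1$ and $m=1/k$, taking $V=0$ on $B_N$ and $V=-\infty$ elsewhere:
\[
0\geq N\phi(1,q)-N\psi(q)=X_1^V-X_1\geq k\log\bQ(\sigma\in B_N)\geq-\kappa k\log(N+1).\qedhere
\]
\end{proof}

\section{Concentration of the overlap}\label{sec:concentration}
We need the following special case of the Brascamp--Lieb variance inequality.

\begin{theorem}[{\cite[Thm.~4.1]{BL}}]\label{thm:BL}
Let $g\in\R^n$ have density proportional to $e^{-|g|^2/2-W(g)}$, where $W$ is convex and $C^2$. Then $\operatorname{Var}\ip{y}{g}\leq|y|^2$ for every $y\in\R^n$.
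\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:concentration}]
Put $b_r=q_{r+1}-q_r\geq k^{-2}$. We realize the path \eqref{path} by
\[
\HH(\sigma)=\sqrt{1-t}\,H_N(\sigma)+\sum_{r=0}^{k-1}\sqrt{b_r}\,\ip{z_r}{\sigma}+\text{constant},\qquad\sigma\in B_N,
\]
where the $z_r$ are independent $\kappa\times N$ standard Gaussian matrices. Thus $g_r=z_r$ and $v_r(\sigma)=\sqrt{b_r}\,\sigma$ for $r\geq1$. The vector $g_0$ consists of $z_0$ and a standard Gaussian vector of which $H_N$ is a linear function. Define
\[
\mu_j=\bE[\sigma\mid\FF_j],\qquad U_j=\frac{\sigma\mu_j^\sT}{N},\qquad\delta=k^2\sqrt{\kappa/N}.
\]
For a random matrix $M$, let $\|M\|$ be the $L^2$ norm of $|M|$ under $\bQ$, with a replica adjoined when needed.

\step{Step 1. Identify the mean overlap.}
Let $P$ and $Q$ be permutation matrices of sizes $\kappa$ and $N$. The map $\sigma\mapsto P\sigma Q$ is a bijection of $B_N$ that sends $R$ to $PRP^\sT$. Consider the transformation
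\begin{equation}\label{symmetry}
\big(\sigma,\ H_N,\ (z_r)_r\big)\mapsto\big(P\sigma Q,\ H_N(P^\sT\,\cdot\,Q^\sT),\ (Pz_rQ)_r\big).
\end{equation}
By \ref{H2} it preserves the Gaussian law of the fields. It also leaves $\HH(\sigma)$ and every $X_j$ unchanged. Hence it preserves the joint law of these variables under $\bQ$, and it sends $\mu_j$ to $P\mu_jQ$. It follows that the matrix
\[
\bE^{(j)}R=\bE U_j=N^{-1}\bE[\mu_j\mu_j^\sT]
\]
is invariant. It is also positive-semidefinite and lies in $\RR$. So it belongs to $\Gamma^\star$ and equals $\gamma(s_j)$. Since $(\mu_j)$ is a martingale,
\begin{equation}\label{increments}
N^{-1}\|\mu_{r+1}-\mu_r\|^2=s_{r+1}-s_r,
\end{equation}
so the $s_j$ are nondecreasing. They are continuous in $(t,q)$ by dominated convergence. This proves part~\ref{conc_a}. From now on, $1\leq r\leq k-1$.

\step{Step 2. Show that $h_r\coloneqq\sigma z_r^\sT/N$ concentrates.}
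This is the argument taken from \cite{AL,CHI}. The function $X_k$ is convex in $(g_0,\dots,g_{k-1})$, and by H\"older's inequality so is every $X_j$. Since $\HH(\sigma)$ is affine, \eqref{density} shows that Theorem~\ref{thm:BL} applies to the conditional law of $(g_0,\dots,g_{k-1})$ given $\sigma$. Every row of $\sigma$ has squared norm $N/\kappa$, so each of the $\kappa^2$ entries of $h_r$ has conditional variance at most $1/(\kappa N)$.

The maps \eqref{symmetry} with $P=I$ leave $h_r$ unchanged and act transitively on $B_N$. Hence $\bE[h_r\mid\sigma]$ does not depend on $\sigma$, and
\begin{equation}\label{linear}
\|h_r-\bE h_r\|\leq\sqrt{\kappa/N}.
\end{equation}

\step{Step 3. Deduce that $U_r$ concentrates.}
Transpose \eqref{ibp} and multiply it on the left by $\sigma/N$. With $T_r\coloneqq\sum_{j>r}U_j$, this gives
\[
\bE[h_r\mid\sigma,\FF_r]=\sqrt{b_r}\,\Big(\kappa^{-1}I-\frac1k\,\bE[T_r\mid\sigma,\FF_r]\Big).
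\]
Conditional expectation is a contraction in $L^2$, so \eqref{linear} implies
\[
\big\|\bE[T_r\mid\sigma,\FF_r]-\bE T_r\big\|\leq\delta.
\]
The same bound holds with $r+1$ in place of $r$, trivially so if $r+1=k$, because $T_k=0$. Since $U_{r+1}=T_r-T_{r+1}$, the tower property gives
\[
\big\|\bE[U_{r+1}\mid\sigma,\FF_r]-\gamma(s_{r+1})\big\|\leq2\delta.
\]
Now $U_r$ is determined by $(\sigma,\FF_r)$, and its mean $\gamma(s_r)$ is the constant closest to it in $L^2$. Therefore
\begin{equation}\label{U}
\|U_r-\gamma(s_r)\|\leq\|U_r-\gamma(s_{r+1})\|\leq\|U_r-U_{r+1}\|+2\delta\leq\sqrt{s_{r+1}-s_r}+2\delta,
\end{equation}
where the last inequality uses $|\sigma|=\sqrt N$ and \eqref{increments}.

\step{Step 4. Show that $z_r$ reveals $\sigma$ in any fixed direction.}
Fix $y\in\R^{\kappa\times N}$. Adding $V(\sigma)=\sqrt{b_r}\ip{y}{\sigma}$ to $\HH$ is the same as replacing $z_r$ with $z_r+y$. Apply Lemma~\ref{lem:tilt} at level $r+1$ with $m=m_r$, and then integrate over $z_r$:
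\begin{align*}
\bE\big[\exp\ip{y}{m_r\sqrt{b_r}\,\sigma-z_r}\mid\FF_r\big]
&\leq\E_r\exp\big(m_r[X_{r+1}(z_r+y)-X_r]-\ip{y}{z_r}\big)\\
&=e^{|y|^2/2}\,\E_r\exp\big(m_r[X_{r+1}(z_r)-X_r]\big)=e^{|y|^2/2}.
\end{align*}
The second line comes from translating the Gaussian variable. Average this bound over the two choices $\pm\tau y$, use $\cosh a\geq1+a^2/2$, and let $\tau\to0$. We obtain
\[
\bE\big[\ip{y}{m_r\sqrt{b_r}\,\sigma-z_r}^2\mid\FF_r\big]\leq|y|^2.
\]
The matrix $z_r$ is $\FF_{r+1}$-measurable, and $\ip{y}{\mu_{r+1}}$ is the best $\FF_{r+1}$-measurable predictor of $\ip{y}{\sigma}$ in mean square. Since $m_r\sqrt{b_r}\geq k^{-2}$, it follows that
\begin{equation}\label{pinning}
\bE\big[\ip{y}{\sigma-\mu_{r+1}}^2\mid\FF_r\big]\leq k^4|y|^2.
\end{equation}

\step{Step 5. Sum over the levels.}
Let $\sigma'$ be a replica at level $r$, and decompose
\[
R-\gamma(s_r)=\frac{(\sigma-\mu_{r+1})\sigma'^\sT}{N}+\frac{(\mu_{r+1}-\mu_r)\sigma'^\sT}{N}+\Big(\frac{\mu_r\sigma'^\sT}{N}-\gamma(s_r)\Big).
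\]
The $(a,a')$ entry of the first term is $N^{-1}\ip{y}{\sigma-\mu_{r+1}}$, where $y=e_ae_{a'}^\sT\sigma'$ has $|y|^2=N/\kappa$. Given $\FF_r$, this $y$ is independent of $(\sigma,\mu_{r+1})$. So \eqref{pinning} applies, and the first term has norm at most $\delta$. The second has norm at most $\sqrt{s_{r+1}-s_r}$ by \eqref{increments}. The third is distributed as the transpose of $U_r-\gamma(s_r)$, so it is controlled by \eqref{U}. Altogether,
\[
\bE^{(r)}|R-\gamma(s_r)|^2\leq\big(2\sqrt{s_{r+1}-s_r}+3\delta\big)^2\leq8(s_{r+1}-s_r)+18\delta^2.
\]
The sum over $1\leq r\leq k-1$ is at most $8+18k\delta^2$. At the last level, $\bE^{(k)}|R-\gamma(s_k)|^2\leq\bE^{(k)}|R|^2\leq1$. Dividing by $k$ proves part~\ref{conc_b}.
\end{proof}

\appendix
\section{Properties of the covariance function}\label{sec:xi}
These facts are standard; compare \cite[App.~A]{BS}.

\begin{proof}[Proof of Proposition~\ref{prop:xi}]
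For complex $R$ we have $|\xi_i(R)|\leq\|R\|_1^{\deg\xi_i}$, where $\|R\|_1=\sum_{a,a'}|R_{a,a'}|$. So the series in \ref{H1} converges uniformly on the complex ball $\|R\|_1<1+\eps_0$. Its sum is analytic there and can be differentiated term by term. It remains to prove the other two claims for a single polynomial \eqref{monomial}.

Let $\sigma(a)\in\R^N$ be the $a$th row of $\sigma$. The tensors $N^{-p/2}\sum_aw(a)\sigma(a)^{\otimes p}$ have Gram matrix $\ip{R(\sigma,\sigma')^{\circ p}w}{w}$. Entrywise products of such matrices are positive-semidefinite by the Schur product theorem, which proves the first claim.

With $\circ$ denoting the entrywise product and $A^{\circ0}=\bone\bone^\sT$, the gradient of \eqref{monomial} at $A$ is
\[
p\sum_{l=1}^n\Big(\prod_{l'\neq l}\ip{A^{\circ p}w_{l'}}{w_{l'}}\Big)\,A^{\circ(p-1)}\circ(w_lw_l^\sT).
\]
By the Schur product theorem again, an entrywise product of positive-semidefinite matrices is nondecreasing in each factor. So for $A\succeq0$, the scalar factors above are nonnegative and nondecreasing in $A$, and the matrix factors are positive-semidefinite and nondecreasing in $A$. This proves the last claim.
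\end{proof}

\end{document}
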